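\documentclass[12pt,a4paper]{article}
\usepackage{microtype,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{The sharp range for Voronin universality\\ on the abscissa of absolute convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\p}[1]{\left( #1 \right)}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
Andersson showed that $\zeta(1+it+\delta s)+C$ approximates a given function on a compact set $K$ when $C$ is large and $\delta$ is small enough in terms of $C$. We prove that this remains true for $\delta|C|\log|C|$ up to $(1-o(1))e^\gamma/\kappa(K)$, where $\kappa(K)$ is a capacity, and that it fails beyond $(1+o(1))e^\gamma/\kappa(K)$. We also find the exact exponential rate at which $\zeta(1+it+\delta s)$ can approach a non-zero constant.
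\end{abstract}

\section{Introduction and main results}

By Voronin's theorem \cite{Voronin}, the vertical shifts of the Riemann zeta-function approximate every zero-free analytic function on small discs in the strip $\frac12<\Re(s)<1$. On the right edge of the strip there is an obstruction, since Andersson \cite[Theorem 8]{And12} proved that
\begin{gather}\label{zero}
 \inf_T\max_{T\le t\le T+\delta}\abs{\zeta(1+it)}=\frac{\pi^2e^{-\gamma}}{24}\delta+O(\delta^3).
\end{gather}
In \cite[Theorem 1]{And20} he found a substitute. Let $K$ be compact with connected complement, let $f$ be continuous on $K$ and analytic in its interior, and let $\varepsilon>0$. If $|C|$ is large and $\delta>0$ is sufficiently small\footnote{In the statement in \cite{And20} the bound for $\delta$ is chosen before $C$, but in the proof it depends on $C$. This dependence is necessary, since $|\zeta(1+it+\delta s)|\le\zeta(1+\delta\Re(s))$ for $\Re(s)>0$.}, then
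\begin{gather}\label{approx}
 \max_{s\in K}\abs{\zeta(1+it+\delta s)+C-f(s)}<\varepsilon
\end{gather}
for a set of $t$ of positive lower density. He extended the method to Hurwitz zeta-functions \cite{AndH} and to general Euler products \cite{AndJ}. These results state no relation between $C$ and $\delta$, and no bound for the density. Our aim is to find the optimal relation and to estimate the density.

The answer involves a capacity of $K$. Let $U$ be the unbounded component of $\{\Re(s)<0\}\setminus K$. Let $\omega(s)$ be the harmonic measure of $K$ in the complement of $K\cup\overline U$, that is, the probability that Brownian motion started at $s$ first meets $K\cup\overline U$ at a point of $K$. By reflection in the imaginary axis near infinity, the limit
\begin{gather*}
 \kappa(K):=\lim_{\sigma\to+\infty}\sigma\,\omega(\sigma)\in[0,\infty)
\end{gather*}
exists (compare \cite[Chapter 3]{Lawler}). It equals $\ell/\pi$ for a segment of length $\ell$ on the imaginary axis, $4r/\pi$ for the disc $|s|\le r$, and $0$ for sets in $\Re(s)<0$. We write $\underline d(\cT)$ and $\overline d(\cT)$ for the lower and upper limits of $T^{-1}\operatorname{meas}(\cT\cap[0,T])$ as $T\to\infty$.

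\begin{thm}\label{th1}
Let $K\subset\C$ be compact with connected complement, let $f$ be continuous on $K$ and analytic in its interior, and let $\varepsilon,\lambda>0$. Denote by $\cT$ the set of real $t$ that satisfy \eqref{approx}. There are $C_0,\delta_0,b_1,b_2>0$ such that the following holds for all $C\in\C\setminus\{0\}$ and $\delta>0$.
\begin{enumerate}
\item[(i)] If $\lambda\kappa(K)<e^\gamma$, $|C|\ge C_0$ and $\delta|C|\log|C|\le\lambda$, then $\underline d(\cT)\ge\exp(-|C|^{b_1/\delta})$.
\item[(ii)] If $\lambda\kappa(K)>e^\gamma$, $\delta\le\delta_0$ and $\delta|C|\log|C|\ge\lambda$, then $\cT$ is empty.
\item[(iii)] If $\kappa(K)>0$, $\delta\le\delta_0$ and $\delta|C|\log|C|\ge\lambda$, then $\overline d(\cT)\le\exp(-|C|^{b_2/\delta})$.
\end{enumerate}
\end{thm}

Thus if $\kappa(K)>0$, the largest constants for which \eqref{approx} has a solution satisfy
\begin{gather*}
 |C|\sim\frac{e^\gamma}{\kappa(K)\,\delta\log(1/\delta)},\qquad(\delta\to0),
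\end{gather*}
whatever $f$ and $\varepsilon$ are. Theorem \ref{th1} comes from a result in which the constant, the scale and the accuracy all vary freely. For unimodular numbers $a=(a_p)$ let $\zeta_a(s)=\prod_p(1-a_pp^{-s})^{-1}$, and for $c\in\C^*=\C\setminus\{0\}$ define
\begin{gather*}
 \Phi(c):=\sup\left\{\tau>0:\ \zeta_a(1+\sigma)=c+O(e^{-\tau/\sigma})\text{ as }\sigma\to0^+,\text{ for some }a\right\},
\end{gather*}
with $\sup\emptyset=0$. Fix $0<A<B$ and a compact set $\cG\subset C[A,B]$ of functions with $|xg(x)|<1$. For $g\in\cG$ and $c\in\C^*$ let $\cS$ be the set of real $t$ such that
\begin{gather}\label{star}
 \max_{s\in K}\abs{\frac{\zeta(1+it+\delta s)}{c\,e^{h(s)}}-1}<e^{-N},\qquad\text{where}\quad h(s)=\int_A^Bg(x)e^{-sx}dx.
\end{gather}
By \cite[Theorem 2]{And20}, $\cS$ has positive lower density once $\delta$ is small enough. The next theorem says how small.

\begin{thm}\label{th2}
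Let $K\subset\C$ be compact and let $\lambda>0$. There are $N_0,\delta_0,b_1,b_2>0$ such that the following holds for all $g\in\cG$, $c\in\C^*$, $N\ge N_0$ and $\delta>0$.
\begin{enumerate}
\item[(i)] If $\lambda\kappa(K)<1$ and $\delta N\le\lambda\Phi(c)$, then $\underline d(\cS)\ge\exp(-e^{b_1N/\delta})$.
\item[(ii)] If $\lambda\kappa(K)>1$, $\delta\le\delta_0$ and $\delta N\ge\lambda\Phi(c)$, then $\cS$ is empty.
\item[(iii)] If $\kappa(K)>0$, $\delta\le\delta_0$ and $\delta N\ge\lambda\Phi(c)$, then $\overline d(\cS)\le\exp(-e^{b_2N/\delta})$.
\end{enumerate}
\end{thm}

\begin{thm}\label{th3}
The function $\Phi$ is finite, positive and continuous on $\C^*$. As $c\to0$ or $c\to\infty$ we have
\begin{gather*}
 \Phi(c)\sim\Psi(c):=e^\gamma\min\p{\frac1{|c|},\frac{|c|}{\zeta(2)}}.
\end{gather*}
\end{thm}

For example, $K=[0,i]$ and $g=0$ give the counterpart of \eqref{zero} for every $c\ne0$:
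\begin{gather*}
 \inf_T\max_{T\le t\le T+\delta}\abs{\zeta(1+it)-c}=\exp\p{-\frac{\pi\Phi(c)+o(1)}{\delta}},\qquad(\delta\to0).
\end{gather*}
Bounds of this shape, with different constants above and below, were proved by Borwein and Erd\'elyi \cite{BEarc} for polynomials with coefficients $0,\pm1$ on arcs of length $\delta$.

\section{Proofs of main results}

Throughout, $\HH$ is the half-plane $\Re(s)>0$, $H^2$ is its Hardy space, and a hat denotes the Laplace transform. We write $\kappa=\kappa(K)$ and fix $R\ge1$ with $K\subset\{|s|<R\}$. We use three classical facts.
\begin{itemize}
\item[(F1)] If $F$ is analytic on $\HH$, $|F|\le1$, and $F(\sigma)=O(e^{-b\sigma})$ as $\sigma\to+\infty$, then $|F(s)|\le e^{-b\Re(s)}$. This is the Phragm\'en--Lindel\"of principle.
\item[(F2)] If $F\in H^2$ and $F(\sigma)=O(e^{-b/\sigma})$ as $\sigma\to0^+$, then $e^{b/s}F(s)$ lies in $H^2$ and has the same norm. This is the $H^2$ form of (F1), applied to $F(1/s)/s$.
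\item[(F3)] If $|a_n|\le A_n$ and $\sum A_n<\infty$, then $\int_{-T}^T|\sum a_nn^{-iy}|^2dy\le3\int_{-T}^T|\sum A_nn^{-iy}|^2dy$; see \cite[Chapter 7]{Mont}.
\end{itemize}

\subsection{Main Lemmas}

The first lemma is a quantitative form of the standard passage between Euler products and shifts.

\begin{lem}\label{Lrandom}
Let $\mathcal D$ be the disc $|z|\le\frac18$ and let $Y$ be sufficiently large.
\begin{enumerate}
\item[(a)] For any unimodular $a_p$, the set of $t$ such that
\begin{gather*}
 \max_{z\in\mathcal D}\Big|\zeta(1+it+z)\prod_{p\le Y}(1-a_pp^{-1-z})-1\Big|<2Y^{-1/8}
\end{gather*}
has lower density at least $e^{-3Y}$.
\item[(b)] For any compact $E\subset\mathcal D\cap\HH$, the set of $t$ such that
\begin{gather*}
 \max_{z\in E}\Big|\sum_{p>Y}\log(1-p^{-1-it-z})\Big|\ge Y^{-1/8}
\end{gather*}
has upper density at most $\exp(-Y^{1/5})$.
\end{enumerate}
\end{lem}
\begin{proof}
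Let $\xi_p$ be independent and uniformly distributed on the unit circle. For $|z|\le\frac14$ the $2k$-th absolute moment of $\sum_{p>Y}\xi_pp^{-1-z}$ is at most $k!\,Y^{-k/2}$. By subharmonicity its maximum on $\mathcal D$ satisfies the same bound with an extra factor $3$. Higher prime powers contribute $O(Y^{-1/2})$, so with $k=\lceil Y^{1/5}\rceil$ we get
\begin{gather*}
 \mathbb P\Big(\max_{z\in\mathcal D}\Big|\sum_{p>Y}\log(1-\xi_pp^{-1-z})\Big|\ge Y^{-1/8}\Big)\le3(4kY^{-1/4})^k\le\exp(-Y^{1/5}).
\end{gather*}
Part (b) follows by absolute convergence and the Kronecker--Weyl theorem. By Bagchi's limit theorem (\cite{Bagchi}, see also \cite[Chapter 4]{Steuding}), if $t$ is uniform in $[1,T]$ and $T\to\infty$, then $\zeta(1+it+z)$ converges in distribution to $\zeta_\xi(1+z)$ in the space of analytic functions on $|z|<\frac12$. The event that $|\xi_p-a_p|\le Y^{-2}$ for all $p\le Y$ is independent of the tail, and its probability is at least $(\pi Y^2)^{-\pi(Y)}=e^{-(2+o(1))Y}$. This gives (a).
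\end{proof}

The next three lemmas are proved in Section \ref{sec3}. The first of them carries the approximation from $K$ far out on the real axis.

\begin{lem}\label{Lharm}
Let $t\in\cS$ and $F(s)=\zeta(1+it+\delta s)/(ce^{h(s)})-1$. Then
\begin{gather*}
 \frac{|F(\sigma)|}{1+|F(\sigma)|}\ll e^{-N\omega(\sigma)},\qquad(2R\le\sigma\le1/\delta),
\end{gather*}
where the implied constant depends only on $K$, $R$ and $\cG$.
\end{lem}

In the other two, $(\delta,N,c,g)$ runs through a sequence, whose index we suppress, such that $\delta\to0$, $N\to\infty$ and $g$ converges in $\cG$.

\begin{lem}\label{Lnec}
Suppose that $\kappa>0$, that $\kappa\delta N\to\tau_0<\infty$, and that $\cS$ is never empty.
\begin{enumerate}
\item[(I)] If $\tau_0=0$, then $\limsup\kappa\delta N/\Psi(c)\le1$.
\item[(II)] If $\tau_0>0$, then every limit point $c_0$ of $c$ in the Riemann sphere lies in $\C^*$ and satisfies $\Phi(c_0)\ge\tau_0$.
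\end{enumerate}
\end{lem}

\begin{lem}\label{Lsuff}
Let $\kappa_1>\kappa$ and suppose that either
\begin{enumerate}
\item[(I)] $\delta N\to0$ and $\kappa_1\delta N\le\Psi(c)$, or
\item[(II)] $c\to c_0\in\C^*$ and $\kappa_1\delta N\to\tau_0$, where $0<\tau_0<\Phi(c_0)$.
\end{enumerate}
Then there is a constant $b_1$ such that eventually $\underline d(\cS)\ge\exp(-e^{b_1N/\delta})$.
\end{lem}

We also need the following consequence of Mergelyan's theorem.

\begin{lem}[{Andersson \cite[Lemma 3]{And20}}]\label{Llap}
For $K,f,\varepsilon$ as in Theorem \ref{th1} there are $0<A<B$ and $g_0\in C[A,B]$ with $|f(s)-\int_A^Bg_0(x)e^{-sx}dx|<\varepsilon$ on $K$.
\end{lem}

\subsection{Proof of Theorem \ref{th3}}

By (F3) the $H^2$-norm of $\log\zeta_a(1+z)/(1+z)$ is bounded uniformly in $a$. Suppose that $\zeta_a(1+\sigma)=c+O(e^{-\tau/\sigma})$. Then $\log\zeta_a(1+\sigma)$ tends at the same rate to a value $\ell$ of $\log c$, and (F2) gives
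\begin{gather}\label{factor}
 \log\zeta_a(1+z)=\ell+(1+z)e^{-\tau/z}F(z),\qquad\norm F_{H^2}\ll1+|\ell|.
\end{gather}
If $\tau$ is large, the choice $z=3$ shows that $\ell\ll1$, and then $\log\zeta_a(4)-\log\zeta_a(7)\ll e^{-\tau/6}$. This difference has modulus at least $2^{-4}-\sum_{n\ge3}n^{-4}-\sum_{n\ge2}n^{-7}>0.03$. Hence $\Phi$ is bounded.

Now take $K=[0,\pi i]$ and $g=0$, so that $\kappa=1$. Fix $c$ and $\tau>0$, and put $N=\tau/\delta$. By case (II) of Lemmas \ref{Lnec} and \ref{Lsuff}, for all small $\delta$ the set $\cS$ is empty if $\tau>\Phi(c)$ and non-empty if $\tau<\Phi(c)$. Given a sequence $(c_j,\tau_j)$, we apply this with $\delta_j\to0$ so small that $N_j=\tau_j/\delta_j\to\infty$. We see that no sequence of any of the following kinds exists, where $0<\eta<1$ and $\tau>0$ are fixed.
\begin{itemize}
\item $c_j=c$, $\Phi(c)=0$ and $\tau_j\to0$. This would contradict Lemma \ref{Lsuff}(I).
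\item $c_j\to c_0\in\C^*$ and $\Phi(c_j)>\tau_j=\tau>\Phi(c_0)$. This would contradict Lemma \ref{Lnec}(II).
\item $c_j\to c_0\in\C^*$ and $\Phi(c_j)<\tau_j=\tau<\Phi(c_0)$. This would contradict Lemma \ref{Lsuff}(II).
\item $\Psi(c_j)\to0$ and $\Phi(c_j)>\tau_j=(1+\eta)\Psi(c_j)$. This would contradict Lemma \ref{Lnec}(I).
\item $\Psi(c_j)\to0$ and $\Phi(c_j)<\tau_j=(1-\eta)\Psi(c_j)$. This would contradict Lemma \ref{Lsuff}(I).
\end{itemize}
This proves positivity, continuity and the asymptotic formula. \qed

\subsection{Proof of Theorem \ref{th2}}

(i) If no $N_0$ and $b_1$ will do, there is a sequence with $\delta N\le\lambda\Phi(c)$ whose $j$-th term satisfies $N\ge j$ and $\underline d(\cS)<\exp(-e^{jN/\delta})$. Since $\Phi$ is bounded, $\delta\to0$, and we may assume that $g$ and $\delta N$ converge and that $c\to c_0$ in the Riemann sphere. Take $\kappa<\kappa_1<1/\lambda$. If $\delta N\to0$, then eventually $\kappa_1\delta N\le\Psi(c)$; this is trivial if $c_0\in\C^*$, and follows from Theorem \ref{th3} otherwise. If $\lim\delta N>0$, then Theorem \ref{th3} gives $c_0\in\C^*$ and $\lim\kappa_1\delta N<\Phi(c_0)$. Both cases contradict Lemma \ref{Lsuff}.

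(ii) Otherwise there is a sequence with $\delta\to0$, $N\to\infty$, $\delta N\ge\lambda\Phi(c)$ and $\cS\ne\emptyset$. These properties persist when $N$ is replaced by $\min(N,\lambda\delta^{-1}\sup\Phi)$, so we may assume that $\kappa\delta N\to\tau_0<\infty$ and that $g$ converges. If $\tau_0=0$, then $\Phi(c)\to0$, so $\Phi(c)\sim\Psi(c)$ by Theorem \ref{th3}, and Lemma \ref{Lnec}(I) gives $\lambda\kappa\le1$. If $\tau_0>0$, then Lemma \ref{Lnec}(II) and the continuity of $\Phi$ give $\Phi(c_0)\ge\tau_0\ge\lambda\kappa\Phi(c_0)$, so again $\lambda\kappa\le1$.

(iii) Let $N$ be large, $\delta$ small and $t\in\cS$. Since $\kappa>0$, we have $\omega\ge2\eta$ on $K_1=[2R,3R]$ for some $\eta>0$. By Lemma \ref{Lharm}, \eqref{star} holds on $K_1$ with $N_1=\eta N$ in place of $N$. Let $K_2=[\rho,2\rho]$. As $\kappa(K_2)=\rho\kappa([1,2])$, we may fix $\rho>3R$ with $\lambda\eta\kappa(K_2)>3$. Then fix $\rho_1>2\rho$ so large that the harmonic measure of $K_1$ in $\{|s|<\rho_1\}\setminus K_1$ is at least $\frac34$ on $K_2$. Put $Y=\exp(N_1/(2\rho_1\delta))$, so that $Y^{-1/8}\le e^{-N_1}$.

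Suppose that $t$ is not in the set of Lemma \ref{Lrandom}(b) for $E=\delta(K_1\cup K_2)$. As $K_1$ is connected, there is a value of $\log c$ for which
\begin{gather*}
 J(s)=-\sum_{p\le Y}\log(1-p^{-1-it-\delta s})-h(s)-\log c
\end{gather*}
is $O(e^{-N_1})$ on $K_1$. For $|s|\le\rho_1$ we have $J'(s)\ll Y^{\delta\rho_1}\delta\log Y\ll e^{N_1}$, and hence $J(s)\ll e^{N_1}$. The two-constants theorem gives $J\ll e^{-N_1/2}$ on $K_2$. So \eqref{star} holds on $K_2$ with $N_1/3$ in place of $N$, contrary to (ii). Thus $\overline d(\cS)\le\exp(-Y^{1/5})$. \qed

\subsection{Proof of Theorem \ref{th1}}

For (i), choose $G(s)=\int_A^Bg_0(x)e^{-sx}dx$ by Lemma \ref{Llap} so that $|f-G|<\varepsilon/2$ on $K$. Let $\cG=\{zg_0:|z|\le\eta\}$ with $\eta>0$ small, and put
\begin{gather*}
 c=-C,\qquad g=-g_0/C,\qquad N=\log(8|C|/\varepsilon).
\end{gather*}
Then $ce^{h(s)}=-C+G(s)+O(1/|C|)$ on $K$, so \eqref{star} implies \eqref{approx} when $|C|$ is large. By Theorem \ref{th3},
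\begin{gather}\label{ratio}
 \delta N/\Phi(c)\sim e^{-\gamma}\delta|C|\log|C|,\qquad(|C|\to\infty),
\end{gather}
and (i) follows from Theorem \ref{th2}(i). In (ii) and (iii) the hypotheses force $|C|$ to be large if $\delta_0$ is small. Now \eqref{approx} implies \eqref{star} with $c=-C$, $g=0$ and $e^{-N}=(\varepsilon+\max_K|f|)/|C|$. Since \eqref{ratio} still holds, the remaining parts of Theorem \ref{th2} apply. \qed

\section{Proofs of Lemmas}\label{sec3}

Given $\tau>0$ we write $x_n=\tau\log n$. For unimodular $a_p$, extended completely multiplicatively, let $\mu_a$ be the measure with mass $\tau a_n\Lambda(n)/n$ at $x_n$. Then
\begin{gather}\label{mu}
 \log\zeta_a(1+\tau w)=\int e^{-wx}\frac{d\mu_a(x)}x\quad(w\in\HH),\qquad|\mu_a|([0,x])=x+O(\tau),
\end{gather}
where the second formula is Mertens' theorem.

\subsection{Proof of Lemma \ref{Lharm}}

Start a Brownian motion at $\sigma$ and stop it on $K\cup\overline U$. It stays in $\Re(s)\ge-R$, so for $Y\ge\sigma$ it reaches $|s|=Y$ with probability $O(\sigma/Y)$. If its endpoint is not in $K$, then it is a point $iy\in\overline U$. Let $\nu$ be the distribution of $y$ on this event, a measure of mass $1-\omega(\sigma)$. For all intervals $I$ we have
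\begin{gather}\label{nu}
 \nu(\{|y|>Y\})\ll\sigma/Y,\qquad\nu(I)\ll(|I|/\sigma)^{1/2}.
\end{gather}
The second bound is Beurling's estimate \cite[Chapter 3]{Lawler}, which applies because $\overline U$ is connected and unbounded.

Let $s_0=-it/\delta$. In $\Re(s)\ge-R$ the function $F(s)(s-s_0)/(s-s_0+2R)$ is analytic, of polynomial growth, and bounded by $|F(s)|$. At $\sigma$ its modulus is at least $|F(\sigma)|/2$. By subharmonicity,
\begin{gather*}
 \log|F(\sigma)|\le\log2-N\omega(\sigma)+\int\log(1+|F(iy)|)\,d\nu(y).
\end{gather*}
Put $G(s)=\log\zeta(1+it+\delta s)$ on $\overline\HH\setminus\{s_0\}$. Since $h$ is bounded on $\overline\HH$,
\begin{gather*}
 \log(1+|F(iy)|)\le\log(1+|F(\sigma)|)+|G(iy)-G(\sigma)|+O(1).
\end{gather*}
It therefore suffices to show that $\int|G(iy)-G(\sigma)|\,d\nu(y)\ll1$.

We have $G'(s)\ll1/\Re(s)$ on $\HH$. Hence $G(\sigma+iy)-G(\sigma)\ll\log(2+|y|/\sigma)$, which has integral $O(1)$ by \eqref{nu}. It remains to prove that
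\begin{gather}\label{goal}
 \int_0^\sigma\int|G'(x+iy)|\,d\nu(y)\,dx\ll1.
\end{gather}
Since $\delta\sigma\le1$, (F3) gives for $0<x\le2\sigma$ and any $y_0$ that
\begin{gather*}
 \int_{y_0-\sigma}^{y_0+\sigma}|G'(x+iy)|^2dy\le3\int_{-\sigma}^\sigma\abs{\delta\frac{\zeta'}\zeta(1+\delta x+i\delta y)}^2dy\ll\frac1x.
\end{gather*}
Let $0<x\le\sigma\le Y$. We bound $|G'(x+iy)|^2$ by its mean over the disc of radius $x/2$ about $x+iy$ and use \eqref{nu}. This gives
\begin{gather*}
 \int_{|y|\le Y}|G'(x+iy)|^2d\nu(y)\ll x^{-2}(x/\sigma)^{1/2}\,Y/\sigma,\qquad\int_{|y|>Y}|G'(x+iy)|\,d\nu(y)\ll\frac\sigma{xY}.
\end{gather*}
With $Y=\sigma(\sigma/x)^{1/6}$, the Cauchy--Schwarz inequality shows that the inner integral in \eqref{goal} is $O(x^{-1}(x/\sigma)^{1/6})$, and \eqref{goal} follows. \qed

\subsection{Proof of Lemma \ref{Lnec}}

Choose $t\in\cS$ for each term of the sequence. Note that $h(\sigma)\to0$ as $\sigma\to+\infty$, uniformly on $\cG$.

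(II) Pass to a subsequence on which $c\to c_0$ and $p^{-it}\to a_p$ for every $p$. For fixed $0<z\le1$ we have $N\omega(z/\delta)\to\tau_0/z$. So for all small $z>0$, Lemma \ref{Lharm} gives
\begin{gather*}
 \limsup|\zeta(1+it+z)/c-1|\ll e^{-\tau_0/z}.
\end{gather*}
Since $\zeta(1+it+z)\to\zeta_a(1+z)\ne0$, it follows that $c_0\in\C^*$ and $\zeta_a(1+z)=c_0+O(e^{-\tau_0/z})$.

(I) Put $\tau=\kappa\delta N$ and $a_p=p^{-it}$. If the claim fails, then on a subsequence one of the inequalities $\tau|c|\ge e^\ell$ and $\zeta(2)\tau/|c|\ge e^\ell$ holds throughout, with a fixed $\ell>\gamma$. By \eqref{mu} we may assume that $\Re\mu_a$ converges weakly to $\phi(x)dx$, where $-1\le\phi\le1$. Since $N\omega(\kappa Nw)\to1/w$, Lemma \ref{Lharm} gives
\begin{gather*}
 \limsup\big|\log|\zeta(1+it+\tau w)/c|\big|\ll e^{-1/w}
\end{gather*}
for small $w>0$. On a further subsequence, $\log|\zeta(1+it+\tau w)/c|$ therefore converges for all $w>0$ to a function $u$ with
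\begin{gather*}
 u'(w)=-\widehat\phi(w),\qquad u(w)\ll(1+w)e^{-1/w}.
\end{gather*}
By the Euler product, $\zeta(2+2\tau w)/\zeta(1+\tau w)\le|\zeta(1+it+\tau w)|\le\zeta(1+\tau w)$. After replacing $(u,\phi)$ by $(-u,-\phi)$ in the second of the two cases, we obtain
\begin{gather}\label{ubound}
 u(w)\le-\log w-\ell,\qquad(w>0).
\end{gather}

For $\xi>0$ let $S(\xi)=-\xi\,\widehat u(\xi)$. By \eqref{ubound}, $S(\xi)\ge\ell-\gamma-\log\xi$. The decay of $u$ gives $S(v^2)\ll e^{-bv}$ as $v\to+\infty$, for every $b<2$. By partial integration,
\begin{gather*}
 S(\xi)=S(1)+\int_0^\infty\phi(x)\p{\frac1{x+\xi}-\frac1{x+1}}dx.
\end{gather*}
So $S$ continues analytically to $|\arg\xi|<\pi$, with $|\Im S(\xi)|\le|\arg\xi|$. We exponentiate, as in the Markov moment problem \cite{KN}: the function $\tanh(S(v^2)/4)$ is analytic and bounded by $1$ for $v\in\HH$. By (F1) it is at most $e^{-2v}$ for $v>0$, which means that $S(v^2)\le2\log\coth v$. Thus
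\begin{gather*}
 \ell\le\gamma+2\log(v\coth v),\qquad(v>0).
\end{gather*}
Letting $v\to0$ we get $\ell\le\gamma$, a contradiction. \qed

\subsection{A rational function attached to $K$}

\begin{lem}\label{Ltheta}
For any $\kappa_0>\kappa$ there are $b>0$ and a polynomial $\Theta$ in $1/(s+3R)$ such that $|\Theta|\le1$ on $\overline\HH$, $|\Theta|\le e^{-b/\kappa_0}$ on $K$, and $\Theta(s)=1-b/s+O(|s|^{-2})$ as $s\to\infty$.
\end{lem}
\begin{proof}
For large $j$ let $W_j$ be the unbounded component of $\{s:\operatorname{dist}(s,\C\setminus U)\ge1/j\}$, and let $K_j=\{s:\operatorname{dist}(s,K)\le1/(2j)\}$. The closed sets $W_j$ increase to $U$, and for $|s|\ge R$ they agree with $\{\Re(s)\le-1/j\}$. Let $\omega_j(s)$ be the probability that Brownian motion from $s$ meets $K_j$ before $W_j$. These functions decrease with $j$. If a path first meets $K\cup\overline U$ outside $K$, it does so at a point of $i\R$ that has a left half-disc in $U$, and almost surely it enters $U$ at once. For large $j$ it then meets $W_j$ before $K_j$. Hence $\lim\omega_j\le\omega$ on $\HH\cap\{|s|>R\}$, and the convergence is locally uniform by Harnack's theorem. Expansion in a Fourier series on semicircles gives
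\begin{gather*}
 \kappa^{(j)}:=\lim_{\sigma\to\infty}\sigma\omega_j(\sigma)=\frac{4R}\pi\int_{-\pi/2}^{\pi/2}\omega_j(2R\,e^{i\vartheta}-1/j)\cos\vartheta\,d\vartheta,
\end{gather*}
and the same formula without the shift $1/j$ relates $\kappa$ and $\omega$. We may thus fix $j$ with $\kappa^{(j)}<\kappa_0$.

The component $\Omega$ of $\C\setminus W_j$ that contains $\overline\HH$ is simply connected, and near infinity it is the half-plane $\Re(s)>-1/j$. By reflection there is a conformal map $\varphi:\Omega\to\HH$ that is meromorphic at infinity with $\varphi(s)=s+O(1)$, and $\Re\varphi\gg1$ on $i\R$. Suppose that $K$ meets $\Omega$. The set $E=\varphi(K_j\cap\Omega)$ is compact in $\HH$. Its equilibrium Green potential
\begin{gather*}
 \int_{\partial E}\log\abs{\frac{z+\bar v}{z-v}}\,dm(v)
\end{gather*}
equals $1$ in the interior of $E$ and $\omega_j(\varphi^{-1}(z))$ outside $E$. Letting $z\to+\infty$ we find that $2\int\Re(v)\,dm(v)=\kappa^{(j)}$. Approximate $m$ weakly by measures with mass $1/n$ at each of finitely many points $v_k\in\partial E$, and put
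\begin{gather*}
 \mathcal B(z)=\prod_k\frac{z-v_k}{z+\bar v_k},\qquad b=2\sum_k\Re(v_k).
\end{gather*}
As $n\to\infty$ we have $b/n\to\kappa^{(j)}$, and $-n^{-1}\log|\mathcal B|\to1$ uniformly on $\varphi(K\cap\Omega)$, a compact subset of the interior of $E$. So we may fix $n$ such that $|\mathcal B|<e^{-b/\kappa_0}$ there. If $K$ does not meet $\Omega$, take $\mathcal B(z)=(z-1)/(z+1)$ and $b=2$.

Let $\Theta_0=\mathcal B\circ\varphi$ on $\Omega$ and near infinity, and let $\Theta_0=0$ on the other components of $\C\setminus W_j$. This function is analytic near the compact subset $Z=(\C\cup\{\infty\})\setminus U$ of the sphere. It satisfies $|\Theta_0|<e^{-b/\kappa_0}$ on $K$, $1-|\Theta_0(iy)|\gg(1+y^2)^{-1}$ for real $y$, and $\Theta_0(s)=1-b/s+O(|s|^{-2})$. The complement $U$ of $Z$ is connected and contains $-3R$. By Runge's theorem, $(s+3R)^2(\Theta_0(s)-1+b/(s+3R))$ is a uniform limit on $Z$ of polynomials in $1/(s+3R)$. So for any $\eta>0$ there is such a polynomial $\Theta$ with $|\Theta-\Theta_0|\le\eta|s+3R|^{-2}$ on $Z$. For small $\eta$ it has the required properties, by the maximum principle.
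\end{proof}

\subsection{Prescribing moments with the primes}

Fix $M_1,\tau_1>0$. In this subsection the constants depend only on these two numbers. Let $0<\tau\le\tau_1$, $L\ge4$ and $M\le M_1\sqrt L$, and let $\cP$ be the space of complex polynomials of degree at most $M$. Such polynomials vary slowly on $[0,L]$; the same relation between degree and length appears in \cite{BEK}. Put
\begin{gather*}
 \norm P_X=\int_X^L\frac{|P(x)|}{1+x}dx,\qquad\norm P=\norm P_0.
\end{gather*}
Norms of linear functionals on $\cP$ are taken with respect to $\norm\cdot$.

\begin{lem}\label{Lpoly}
For $P\in\cP$, $0\le X\le L/2$ and $y\ge0$ we have
\begin{gather*}
 \max_{X\le x\le L}\frac{|P(x)|}{1+x}+\norm{P'}_X\ll\norm P_X,\qquad\norm P\ll e^{O(\sqrt X)}\norm P_X,\qquad P(y)\ll e^{O(\sqrt y)}\norm P.
\end{gather*}
\end{lem}
\begin{proof}
Let $T(x)=T_d(1-2x/L)$, where $T_d$ is the Chebyshev polynomial of degree $d=\lceil\sqrt L\rceil$. Then $T(-1)\ge3$, so the polynomial $W(x)=(1-T(x)/T(-1))/(1+x)$ satisfies $W\asymp1/(1+x)$ and $W'\ll1/(1+x)$ on $[0,L]$. The product $Q=PW$ has degree $O(\sqrt L)$, and $I=[X,L]$ has length at least $L/2$. Nikolskii's inequality and the $L^1$ Markov inequality (see \cite{BEbook,HST}) give
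\begin{gather*}
 \max_I|Q|+\int_I|Q'|\ll\frac{1+(\deg Q)^2}{|I|}\int_I|Q|\ll\norm P_X.
\end{gather*}
This proves the first estimate. The other two follow from Chebyshev's inequality, by which $|Q|\le e^{O(\sqrt y)}\max_I|Q|$ at real points within distance $y$ of $I$.
\end{proof}

In particular $P(x_n)\ll n^{1/10}\norm P$, and therefore
\begin{gather}\label{powers}
 \sum_{j\ge2}\ \sum_{p:\,jx_p\ge X}\frac{|P(jx_p)|}{p^j}\ll e^{-X/(3\tau_1)}\norm P,\qquad(X\ge0).
\end{gather}
By the prime number theorem $\sum_{p\le y}(\log p)/p-\log y$ converges. So if $\phi$ is absolutely continuous on a compact interval $I\subset[X,\infty)$, partial summation gives
\begin{gather}\label{pnt}
 \Big|\sum_{x_p\in I}\frac{x_p\phi(x_p)}p-\int_I\phi\,\Big|\le\epsilon(X)\Big(\max_I|\phi|+\int_I|\phi'|\Big),
\end{gather}
where $\epsilon(X)\to0$ as $X\to\infty$, uniformly in $\tau\le\tau_1$. We write
\begin{gather*}
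 E_p(a,\phi)=\sum_{j\ge1}\frac{a^j\phi(jx_p)}{jp^j}.
\end{gather*}
The next lemma says that if the coefficients keep some distance from the unit circle, then a small error in the moments can be removed almost entirely, while the coefficients are made unimodular.

\begin{lem}\label{Lround}
There are constants $A_1,X_0\ge1$ with the following property. Let $X\in[X_0,L/4]$ be an integer. For $x_p\le L$ let $|z_p|\le1$, with $|z_p|=1$ if $x_p<X$ and $|z_p|\le1-r$ if $x_p\ge2X$. Put
\begin{gather*}
 \cL_z(P)=\sum_{x_p<X}E_p(z_p,P)+\sum_{X\le x_p\le L}\frac{z_pP(x_p)}p,
\end{gather*}
and let $\cL$ be a linear functional on $\cP$ with
\begin{gather}\label{room}
 e^{A_1\sqrt X}\p{\norm{\cL-\cL_z}+e^{-X/(3\tau_1)}}\le r.
\end{gather}
Then there are unimodular $a_p$ such that
\begin{gather}\label{moments}
 \sum_{x_p\le L}E_p(a_p,P)=\cL(P)+O\p{e^{-L/(12\tau_1)}\norm P},\qquad(P\in\cP).
\end{gather}
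\end{lem}
\begin{proof}
Let $X_0\le k\le L/4$ with $X_0$ large. By \eqref{pnt} with $\phi(x)=|P(x)|/x$ and Lemma \ref{Lpoly},
\begin{gather*}
 \sum_{2k\le x_p\le L}\frac{|P(x_p)|}p\ge\frac12\norm P_{2k}\ge e^{-A_0\sqrt k}\norm P
\end{gather*}
for a constant $A_0$. By the Hahn--Banach theorem, every functional of norm $\eta$ on $\cP$ can thus be written as
\begin{gather}\label{HB}
 P\mapsto\sum_{2k\le x_p\le L}\frac{e_pP(x_p)}p,\qquad|e_p|\le e^{A_0\sqrt k}\eta.
\end{gather}
We first use this with $k=X$ to change the $z_p$ so that $\cL_z=\cL$.

Next we treat the blocks $k\le x_p<k+1$, $x_p\le L$, in turn for $k=X,X+1,\dots$. Assume that the current coefficients in the block satisfy $|z_p|\le1$. As in \cite[Section 3.2]{And20} we choose the $a_p$ greedily. If $\Sigma$ is the sum of $(a_q-z_q)/q$ over the earlier primes $q$ of the block, we let $a_p=-\Sigma/|\Sigma|$, or $a_p=1$ if $\Sigma=0$. Then $|\Sigma|^2$ grows by at most $4/p^2$, so all these partial sums are $O(e^{-k/(2\tau_1)})$. By Lemma \ref{Lpoly}, $P$ and $P'$ are $O(k\norm P)$ on the block. Partial summation and \eqref{powers} now show that replacing $z_pP(x_p)/p$ by $E_p(a_p,P)$ throughout the block changes the functional by $O(e^{-k/(3\tau_1)})$ in norm. If $k\le L/4$ we cancel this change by \eqref{HB}, which only affects later blocks. If $k>L/4$ we keep it, and these blocks give the error in \eqref{moments}.

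Only coefficients with $x_p\ge2X$ are ever corrected, and each of them by at most
\begin{gather*}
 e^{A_0\sqrt X}\norm{\cL-\cL_z}+O\Big(\sum_{k\ge X}e^{A_0\sqrt k-k/(3\tau_1)}\Big)
\end{gather*}
in total, where $z$ denotes the original coefficients. For large $A_1$ this is at most $r$ by \eqref{room}, so the assumption $|z_p|\le1$ holds at every stage.
\end{proof}

\subsection{Proof of Lemma \ref{Lsuff}}

We start from coefficients for which $\log\zeta_a(1+\tau w)-\log c$ is, in the limit, divisible by $e^{-1/w}$. We move them into the open unit disc, replace $e^{-1/w}$ by a power of $\Theta$, and return to an Euler product by Lemma \ref{Lround}. The symbol $o(1)$ refers to the given sequence, all auxiliary choices being fixed.

Fix $\kappa_0\in(\kappa,\kappa_1)$. In case (I) fix $1<\theta<\kappa_1/\kappa_0$ and put $\tau=\kappa_1\delta N/\theta$. In case (II) put $\tau=\tau_0$. In both cases $\tau$ is bounded by some $\tau_1$, and
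\begin{gather}\label{Delta}
 \Delta:=\tau/\delta\asymp N,\qquad e^{-\Delta/\kappa_0}=o(e^{-N}).
\end{gather}
Take $\Theta$ and $b$ from Lemma \ref{Ltheta}, let $H_0=\sup_{\Re(s)\ge-2R}|\Theta(s)|\ge1$, and define $L_0$, $L$ and $M$ by
\begin{gather}\label{LM}
 RL_0=\frac{\log H_0}b+\frac1{\kappa_0}+1,\qquad L=L_0\Delta^2,\qquad M=\lceil6RL_0\Delta\rceil.
\end{gather}
Then $M\le M_1\sqrt L$ for a constant $M_1$. This fixes the constants in Lemmas \ref{Lpoly} and \ref{Lround}.

\medskip\noindent\emph{Step 1. The initial coefficients.} We choose unimodular $\alpha_p$ such that $\mu_\alpha$ converges weakly to a measure $\mu$ with
\begin{gather}\label{flat}
 \widehat\mu(w)\ll|w|^{-3}|e^{-\theta/w}|,\qquad(|w|\le1,\ |\arg w|\le\pi/4).
\end{gather}
In case (II) the definition of $\Phi$ gives $\theta>1$ and $\alpha$ with $\zeta_\alpha(1+\sigma)=c_0+O(e^{-\theta\tau/\sigma})$. We let $\mu=\mu_\alpha$, and \eqref{flat} follows by differentiating \eqref{factor}, whose proof used only (F2) and (F3).

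In case (I) we put\footnote{The extremal coefficients for \eqref{zero} in \cite{And12} are a square wave in $\log p$. Here they are a square wave in $\sqrt{\log p}$.} $\alpha_p=\pm\operatorname{sgn}\sin(2\sqrt{\theta x_p})$, where $\operatorname{sgn}0=1$. We take the upper sign if $|c|\ge1$ and the lower sign otherwise, and treat these two subsequences separately. By \eqref{mu}, $d\mu=\pm\operatorname{sgn}\sin(2\sqrt{\theta x})\,dx$. Termwise integration of the Fourier series of $\operatorname{sgn}\sin$ gives
\begin{gather*}
 \widehat\mu(w)=\pm4\sqrt{\theta/\pi}\;w^{-3/2}\sum_{k\ge1\text{ odd}}e^{-k^2\theta/w},
\end{gather*}
and hence \eqref{flat}. In both cases $|\mu_\alpha|$ and $|\mu|$ have mass $O(1)$ on unit intervals.

\medskip\noindent\emph{Step 2. Damping.} Fix $0<\eta<\frac12$ with $\theta/(1+\eta)-\eta>1$. Let $q(y)=1-(\sin y/y)^{12}$, so that $0\le q(y)\le\min(1,2y^2)$ and $q(y)\sim2y^2$ as $y\to0$. Fix $0<\beta<\frac12$ so small that $48A_1\beta\le\eta$ and $q(\sqrt2\beta)\ge\frac32q(\beta)$. For a large integer $X$, to be fixed in Step 5, put
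\begin{gather*}
 m=\lceil3A_1\sqrt X\rceil,\qquad\chi(x)=1-q\big(\beta\sqrt{x/X}\big)^m,\qquad r=q(\sqrt2\beta)^m.
\end{gather*}
For $x\ge0$ we have $0\le\chi(x)\le1$ and $\chi(x)\ll_X(1+x)^{-6}$. Moreover
\begin{gather}\label{chi}
 1-\chi(x)\le xq(\beta)^{m-1}\quad(x\le X),\qquad\chi(x)\le1-r\quad(x\ge2X).
\end{gather}
Since $(3/2)^3>e$ and $r\ge e^{-O(\sqrt X)}$, we have
\begin{gather}\label{gain}
 r\to0,\qquad r^{-1}e^{A_1\sqrt X}\p{X^2q(\beta)^{m-1}+e^{-X/(3\tau_1)}}\to0,\qquad(X\to\infty).
\end{gather}

The entire function $\chi(y^2)$ has exponential type $12m\beta/\sqrt X\le\eta$ and is bounded by $1$ on $\R$. Let $\phi(x)=\sum\phi_kx^k$ be either $\chi(x)$ or $(1-\chi(x))/x$. By Bernstein's inequality, $|\phi_k|\le\eta^{2k}/(2k)!$. We apply Cauchy's estimates and \eqref{flat} on the circle $|w-\sigma|=\eta\sigma$, where $\Re(1/w)\ge1/((1+\eta)\sigma)$. As $k!/(2k)!\le1/k!$, we get for $\sigma\to0^+$ that
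\begin{gather}\label{damped}
 \int\phi(x)e^{-\sigma x}d\mu(x)=\sum_{k\ge0}(-1)^k\phi_k\widehat\mu^{(k)}(\sigma)\ll\sigma^{-3}\exp\p{\frac\eta\sigma-\frac\theta{(1+\eta)\sigma}}\ll e^{-1/\sigma}.
\end{gather}

\medskip\noindent\emph{Step 3. The constant.} We arrange that, for a suitable value of the logarithm,
\begin{gather}\label{const}
 \int\chi(x)\frac{d\mu_\alpha(x)}x=\log c+o(1).
\end{gather}
In case (II) this already holds. Indeed, by \eqref{damped} with $\phi=(1-\chi)/x$, the integral is the limit of $\log\zeta_\alpha(1+\tau\sigma)$ as $\sigma\to0^+$.

In case (I) the improper integral $\int(1-\chi)\,d\mu/x$ converges, and it vanishes by \eqref{damped} and Abel's theorem. Let $x_*=\pi^2/(4\theta)$. By Wallis' product,
\begin{gather*}
 \int_{x_*}^\infty\frac{d\mu(x)}x=\pm2\sum_{k\ge1}(-1)^k\log\frac{k+1}k=\mp\log(\theta x_*).
\end{gather*}
By weak convergence the left side of \eqref{const} is thus $-\sum_{x_p<x_*}\log(1\mp1/p)\mp\log(\theta x_*)+o(1)$. By Mertens' product formula this equals
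\begin{gather*}
 \log\frac{e^\gamma}{\theta\tau}+o(1)\qquad\text{or}\qquad\log\frac{\zeta(2)\theta\tau}{e^\gamma}+o(1),
\end{gather*}
according to the sign. As $\theta\tau\le\Psi(c)$, the number $\log|c|$ lies between $0$ and the main term here. Multiply the $\alpha_p$ with $\log p\le\tau^{-3/5}$ by $e^{i\vartheta}$. As $\vartheta$ runs from $0$ to $\pi$, the real part of the integral in \eqref{const} changes continuously, in all by $\mp\frac65\log(1/\tau)+O(1)$. So it equals $\log|c|+o(1)$ for some $\vartheta$. Next let $\Sigma$ be the sum of $1/p$ over $\tau^{-3/5}<\log p\le\tau^{-4/5}$, so that $\Sigma\to\infty$. Multiplying these $\alpha_p$ by $e^{i\vartheta'/\Sigma}$, where $|\vartheta'|\le\pi$, changes the integral by $\pm i\vartheta'+o(1)$. A suitable $\vartheta'$ gives \eqref{const}. We have changed $\mu_\alpha$ by $O(\tau^{1/5})$ in total variation, so it still converges to $\mu$.

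Let $\psi$ be smooth with $0\le\psi\le1$, $|\psi'|\le2$, $\psi(x)=1$ for $x\le L-1$ and $\psi(x)=0$ for $x\ge L$. By Lemma \ref{Lpoly} the functions $(\psi(x)P(x)-P(0))/x$ with $\norm P\le1$ are uniformly bounded on $(0,\infty)$, and equicontinuous on bounded intervals. So \eqref{const}, weak convergence and the decay of $\chi$ give, uniformly for $P\in\cP$,
\begin{gather}\label{err1}
 \int\psi P\chi\,\frac{d\mu_\alpha}x=P(0)\log c+\int(\psi P-P(0))\chi\,\frac{d\mu}x+o(\norm P).
\end{gather}

\medskip\noindent\emph{Step 4. Replacing $e^{-1/w}$.} The function
\begin{gather*}
 G(w)=\int(e^{-wx}-1)\chi(x)\frac{d\mu(x)}x
\end{gather*}
is four times continuously differentiable on $\overline\HH$, with $G'(w)\ll1$ and $G(w)\ll\log(2+|w|)$. Since $G(0)=0$, \eqref{damped} with $\phi=\chi$ gives $G(\sigma)\ll\sigma^2e^{-1/\sigma}$ as $\sigma\to0^+$. Hence $G(w)\ll|w|^4$ and $G'(w)\ll|w|^3$ near $0$. By (F2),
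\begin{gather*}
 V(w)=(1+w)w^{-2}e^{1/w}G(w)
\end{gather*}
lies in $H^2$. By the bounds just given, it is locally Lipschitz on $i\R$ with derivative in $L^2(i\R)$. So $V=\widehat v$ with $(1+x)v\in L^2(0,\infty)$. Given $\varepsilon_1>0$, fix $v_1\in C_c^\infty(0,\infty)$ with $\norm{(1+x)(v-v_1)}_{L^2}\le\varepsilon_1$. Put $D=\lfloor\Delta/b\rfloor$ and
\begin{gather*}
 T(w)=\frac{w^2e^{-1/w}}{(1+w)^2},\qquad T_\Delta(w)=\frac{w^2\Theta(\Delta w)^D}{(1+w)^2},\qquad G_\Delta(w)=(1+w)T_\Delta(w)\widehat v_1(w),
\end{gather*}
and note that $G=(1+w)TV$. In $\Re(w)\ge-2R/\Delta$ the function $G_\Delta$ is analytic and $O(H_0^D(1+|w|)^{-2})$. Thus $G_\Delta=\widehat k$ for a function $k$ on $[0,\infty)$, and by Laplace inversion and Lemma \ref{Ltheta},
\begin{gather}\label{kbound}
 k(x)\ll H_0^De^{-2Rx/\Delta},\qquad G_\Delta(s/\Delta)\ll e^{-\Delta/\kappa_0}\quad(s\in K),
\end{gather}
with constants that may depend on $v_1$.

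On $i\R$ we have $|\Theta|\le1$ and $\Theta'(s)\ll|s|^{-2}$, so $T$, $T_\Delta$ and their derivatives are uniformly bounded there. Also $\Theta(\Delta w)^D\to e^{-1/w}$ locally uniformly on $\C^*$. Define $u\in L^2(0,\infty)$ by
\begin{gather*}
 \widehat u=\frac{G-G_\Delta}{1+w}=T(\widehat v-\widehat v_1)+(T-T_\Delta)\widehat v_1.
\end{gather*}
By Plancherel's theorem and dominated convergence, $\norm{(1+x)u}_{L^2}\ll\varepsilon_1+o(1)$ with an absolute constant. For $\phi\in C_c^\infty(\R)$ we have
\begin{gather*}
 \int(\phi-\phi(0))\chi\,\frac{d\mu}x-\int_0^\infty\phi k\,dx=\int_0^\infty(\phi-\phi')u\,dx,
\end{gather*}
since both sides are tempered distributions supported on $[0,\infty)$ with Laplace transform $G-G_\Delta$. By Lemma \ref{Lpoly}, $P/(1+x)$ and $P'/(1+x)$ have norm $O(\norm P)$ in $L^2(0,L)$. Taking $\phi=\psi P$ we get
\begin{gather}\label{err2}
 \int(\psi P-P(0))\chi\,\frac{d\mu}x-\int_0^\infty\psi Pk\,dx\ll(\varepsilon_1+o(1))\norm P.
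\end{gather}

\medskip\noindent\emph{Step 5. Return to the primes.} Fix $\rho<1$ such that $|yg(y)|<\rho$ for all functions in $\cG$. Fix $g_1\in C^1[A,B]$ such that $|yg_1(y)|\le\rho$ and eventually $|g-g_1|\le\varepsilon_1/B$, and extend it by zero. Let $z_p=\alpha_p$ for $x_p<X$, and put
\begin{gather*}
 z_p=\alpha_p\chi(x_p)+\frac{x_p}\Delta g_1\p{\frac{x_p}\Delta},\qquad(X\le x_p\le L),\\
 \cL(\phi)=\phi(0)\log c+\int_0^\infty\psi\phi k\,dx+\int_A^Bg(y)\phi(\Delta y)\,dy.
\end{gather*}
Where the second term of $z_p$ is non-zero, the first is $o(1)$. So if $r<1-\rho$, then by \eqref{chi} the $z_p$ eventually satisfy the bounds required in Lemma \ref{Lround}. By \eqref{pnt} on $[A\Delta,B\Delta]$ and Lemma \ref{Lpoly}, the terms with $g_1$ contribute
\begin{gather*}
 \int_A^Bg(y)P(\Delta y)\,dy+O\big((\varepsilon_1+o(1))\norm P\big)
\end{gather*}
to $\cL_z(P)$. We compare the rest of $\cL_z(P)$ with $\int\psi P\chi\,d\mu_\alpha/x$ term by term. The prime powers $n$ with $x_n<X$ give a difference $O(X^2q(\beta)^{m-1}\norm P)$, by \eqref{chi} and Lemma \ref{Lpoly}. The higher prime powers with $x_n\ge X$ are covered by \eqref{powers}. The remaining primes agree unless $L-1\le x_p\le L$, and those give $o(\norm P)$ by the decay of $\chi$. Together with \eqref{err1} and \eqref{err2} this shows that
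\begin{gather*}
 \norm{\cL-\cL_z}\ll X^2q(\beta)^{m-1}+e^{-X/(3\tau_1)}+\varepsilon_1+o(1),
\end{gather*}
with an implied constant independent of $X$ and $\varepsilon_1$. By \eqref{gain} we can fix first $X$ and then $\varepsilon_1$ so that $r<1-\rho$ and \eqref{room} eventually holds. Lemma \ref{Lround} then gives unimodular $a_p$ that satisfy \eqref{moments}.

\medskip\noindent\emph{Step 6. Conclusion.} For $s\in K$ let $\phi_s(x)=e^{-sx/\Delta}$, and let $P_s\in\cP$ be its Taylor polynomial of degree $M$. Then $\norm{P_s}\le e^{O(\Delta)}$, while $L=L_0\Delta^2$, so the error in \eqref{moments} for $P=P_s$ is $O(e^{-\Delta/\kappa_0})$. Since
\begin{gather*}
 |P_s(x)-\phi_s(x)|\le2^{-M}(e^{2Rx/\Delta}-1)\le2^{-M}xe^{2Rx/\Delta},\qquad(x\ge0),
\end{gather*}
it follows from \eqref{mu}, \eqref{LM} and \eqref{kbound} that replacing $P_s$ by $\phi_s$ changes each side of \eqref{moments} by
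\begin{gather*}
 O\p{2^{-M}L^2e^{2RL_0\Delta}}=O(e^{-\Delta/\kappa_0}).
\end{gather*}
By \eqref{LM} and \eqref{kbound} we also have
\begin{gather*}
 \int_0^\infty\psi\phi_sk\,dx=G_\Delta(s/\Delta)+O\p{\Delta H_0^De^{-RL_0\Delta}}\ll e^{-\Delta/\kappa_0}.
\end{gather*}
Hence, with $Y=e^{L/\tau}=\exp(L_0\Delta/\delta)$,
\begin{gather*}
 -\sum_{p\le Y}\log\p{1-\frac{a_p}{p^{1+\delta s}}}=\sum_{x_p\le L}E_p(a_p,\phi_s)=\log c+h(s)+O(e^{-\Delta/\kappa_0}),\qquad(s\in K).
\end{gather*}
By \eqref{Delta}, both this error and $Y^{-1/8}$ are $o(e^{-N})$. Lemma \ref{Lrandom}(a) now shows that eventually $\underline d(\cS)\ge e^{-3Y}$, and $\log Y\ll N/\delta$. \qed

\section{Final discussion}

We close with three comments on what the theorems leave open.
\begin{enumerate}
\item If $\kappa(K)>0$ and $\delta|C|\log|C|$ stays in a compact subinterval of $(0,e^\gamma/\kappa(K))$, then Theorem \ref{th1} gives $\log\log(1/d)\asymp\delta^{-1}\log(1/\delta)$ as $\delta\to0$, both for the lower and for the upper density $d$. We have not determined the constant in this estimate, and we give no bound for the least solution $t$.
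\item The borderline case $\lambda\kappa(K)=e^\gamma$ is not covered. If $\kappa(K)=0$, then every $\lambda$ is admissible, and we have not determined how much further the range extends.
\item The rate $\Phi(c)/\kappa(K)$ in Theorem \ref{th2} is the quotient of an arithmetic quantity that does not involve $K$ and a geometric one that does not involve the primes. Theorem \ref{th3} evaluates $\Phi$ asymptotically at $0$ and $\infty$, but we know no closed formula for it.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{And12} J. Andersson, On the zeta function on the line $\Re(s)=1$, arXiv:1207.4336, 2012.
\bibitem{And20} J. Andersson, Voronin universality on the abscissa of absolute convergence, arXiv:2008.04268, 2020.
\bibitem{AndH} J. Andersson, Universality of the Hurwitz zeta-function on the half plane of absolute convergence, arXiv:2008.04709, 2020.
\bibitem{AndJ} J. Andersson, Joint universality on the half plane of absolute convergence, arXiv:2008.05947, 2020.
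\bibitem{Bagchi} B. Bagchi, \emph{The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series}, Ph.D. thesis, Indian Statistical Institute, Calcutta, 1981.
\bibitem{BEbook} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer, 1995.
\bibitem{BEarc} P. Borwein and T. Erd\'elyi, Littlewood-type problems on subarcs of the unit circle, \emph{Indiana Univ. Math. J.} 46 (1997), 1323--1346.
\bibitem{BEK} P. Borwein, T. Erd\'elyi and G. K\'os, Littlewood-type problems on $[0,1]$, \emph{Proc. London Math. Soc.} 79 (1999), 22--46.
\bibitem{HST} E. Hille, G. Szeg\H{o} and J. D. Tamarkin, On some generalizations of a theorem of A. Markoff, \emph{Duke Math. J.} 3 (1937), 729--739.
\bibitem{KN} M. G. Krein and A. A. Nudelman, \emph{The Markov Moment Problem and Extremal Problems}, Amer. Math. Soc., 1977.
\bibitem{Lawler} G. F. Lawler, \emph{Conformally Invariant Processes in the Plane}, Amer. Math. Soc., 2005.
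\bibitem{Mont} H. L. Montgomery, \emph{Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., 1994.
\bibitem{Steuding} J. Steuding, \emph{Value-Distribution of $L$-Functions}, Lecture Notes in Math. 1877, Springer, 2007.
\bibitem{Voronin} S. M. Voronin, Theorem on the ``universality'' of the Riemann zeta-function, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 39 (1975), 475--486.
\end{thebibliography}

\end{document}
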